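\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bH}{\mathbb{H}}\newcommand{\bW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\ot}{\otimes}\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\al}{\alpha}\newcommand{\om}{\omega}\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}\newcommand{\vh}{\widehat{\varphi}}\newcommand{\Rh}{\widehat{R}}
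\newcommand{\id}{\mathrm{id}}\newcommand{\ri}{\mathrm{i}}\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\QAut}{\operatorname{QAut}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rel}{\operatorname{rel}}\newcommand{\lspan}{\operatorname{span}}

\begin{document}

\begin{center}
{\LARGE\bf Locally compact quantum automorphism groups\\[0.5ex] of arbitrary countable graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the quantum automorphisms of a countable graph form a locally compact quantum group if and only if one nonzero matrix coefficient vanishes at infinity in the Fourier--Stieltjes norm. This extends the theorem of Rollier and Vaes on connected locally finite graphs, and does not require the action on the vertices to be proper. We deduce that every connected fine graph without cut vertices of infinite degree has an algebraic quantum automorphism group, and we determine which locally finite graphs have a locally compact one. We also construct a graph whose quantum automorphisms are locally compact in the C$^*$-algebraic sense, but carry no Haar weight.
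\end{abstract}

\section{Introduction and main results}

A finite graph has a compact quantum automorphism group, by \cite{Bic99,Ban03}. The quantum automorphisms of an infinite graph $\Pi$ are just as easy to define. They give rise to a quantum semigroup, as in \cite{GS12}, and the finite dimensional ones form a discrete quantum group, see \cite{Voi22}. It is much harder to decide whether they form a locally compact quantum group $\QAut\Pi$ in the sense of \cite{KV99,KV00}, because Haar weights then have to be constructed.

Rollier and Vaes did this in \cite[Theorem A]{RV22} for all connected locally finite graphs, by means of a unitary $2$-category of finite type bimodules. Rollier extended their method in \cite{Rol24} to connected locally finite quantum graphs and other discrete structures. In \cite{Rol25}, he showed that the scope of this method is the class of \emph{proper} actions on discrete quantum spaces. We refer to \cite{Voi26} for a recent survey.

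Classically, properness is not needed. The group $\Aut\Pi$ is locally compact if and only if the pointwise stabilizer of some finite set has finite orbits. This holds for instance for the Farey graph, in which all vertices have infinite degree and noncompact stabilizers. It also holds for two disjoint copies of the line $\mathbb{Z}$, where a free product prevents $\QAut\Pi$ from being locally compact, as pointed out in \cite[Section 2.7]{RV22}. In this paper, we give a necessary and sufficient condition for $\QAut\Pi$ to be locally compact, valid for every countable graph.

We start with some terminology. Our graphs have a countable vertex set $I$, are undirected, have no multiple edges and may have loops. We put $\rel(i,j)=1$ if $i\sim j$ and $\rel(i,j)=0$ otherwise. A \emph{quantum automorphism} of $\Pi$ is a matrix $(v_{ij})_{i,j\in I}$ of projections on a Hilbert space, whose rows and columns sum strongly to $1$, such that $\sum_{k\sim j}v_{ik}=\sum_{k\sim i}v_{kj}$ for all $i,j$. The last condition is equivalent to
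\begin{equation}\label{eq.rel}
v_{ij}v_{kl}=0\quad\text{whenever}\quad\rel(i,k)\neq\rel(j,l)\;.
\end{equation}
Let $u$ be the direct sum of all quantum automorphisms on separable Hilbert spaces, and let $M$ be the von Neumann algebra generated by the $u_{ij}$. The normal unital representations of $M$ correspond exactly to the quantum automorphisms. So there are normal $*$-homomorphisms $\Delta:M\to M\ovt M$ and $\eps:M\to\C$, and a $*$-anti-automorphism $R$ of $M$, with
$$\Delta(u_{ij})=\sum_k u_{ik}\ot u_{kj}\;,\qquad\eps(u_{ij})=\delta_{i,j}\;,\qquad R(u_{ij})=u_{ji}\;.$$
For $i,j\in I^n$, we write $U_n(i,j)=u_{i_1j_1}\cdots u_{i_nj_n}$. We denote by $\cB$ the unital $*$-algebra generated by the $u_{ij}$.

We say that \emph{$\QAut\Pi$ is locally compact} if there exist a second countable locally compact quantum group $\bG$ and a unitary corepresentation $\widetilde v$ of its universal C$^*$-algebra $C_0^u(\bG)$ on $\ell^2(I)$ with the following property. For every Hilbert space $H$, the map $\si\mapsto(\si(\widetilde v_{ij}))_{i,j}$ is a bijection from the nondegenerate representations of $C_0^u(\bG)$ on $H$ onto the quantum automorphisms of $\Pi$ on $H$. We then write $\bG=\QAut\Pi$.

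For $Y\in M\ovt B(H)$ and $\xi,\eta\in H$, we put $Y(\xi,\eta)=(1\ot\xi^*)Y(1\ot\eta)$. A \emph{representation} is a unitary $Y\in M\ovt B(H_Y)$, with $H_Y$ separable, such that $(\Delta\ot\id)(Y)=Y_{13}Y_{23}$ and $R(Y(\xi,\eta))=Y(\eta,\xi)^*$. For example, $u$ is a representation on $\ell^2(I)$. The \emph{coefficients} $Y(\xi,\eta)$ of all representations form the \emph{Fourier--Stieltjes algebra} $\cF\supset\cB$, with norm $\|x\|_\cF=\inf\{\|\xi\|\,\|\eta\|\mid x=Y(\xi,\eta)\}$. Taking closures in this norm, we define
$$\cF^e=\overline{\lspan}\{y\,u_{ie}\mid y\in\cF,\ i\in I\}\quad\text{and}\quad\cF_0=\{x\in\cF\mid x\cB\subset\cF^e\text{ for all }e\in I\}\;.$$
We say that the elements of $\cF_0$ \emph{vanish at infinity}. The classical counterpart of $\cF^e$ is the closure of the functions supported on finitely many cosets of the stabilizer of $e$.

\begin{letterthm}\label{thm.main}
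Let $\Pi$ be any countable graph. Then $\QAut\Pi$ is locally compact if and only if $\cF_0\neq\{0\}$.

In that case, $\QAut\Pi$ is unique, its Haar weights are traces, and $\cF_0$ is its Fourier algebra, i.e.\ the space of coefficients of its regular representation.
\end{letterthm}

Call $x\in M$ \emph{finitely supported} if for all $n\geq1$ and $j\in I^n$, we have $x\,U_n(i,j)=0$ for all but finitely many $i\in I^n$. A finitely supported $x\in\cF$ belongs to $\cF_0$, since the sum $xb=\sum_ixb\,u_{ie}$ is finite for all $b\in\cB$. So, \emph{one nonzero finitely supported polynomial in the $u_{ij}$ makes $\QAut\Pi$ locally compact}. For a connected locally finite graph, every $u_{ee}$ is such a polynomial.

Following \cite{Bow12}, a graph is \emph{fine} if any two vertices are joined by only finitely many injective paths of any given length.

\begin{letterthm}\label{thm.fine}
Let $\Pi$ be a connected fine graph with at least two vertices, in which no vertex of infinite degree is a cut vertex. Then $\QAut\Pi$ is locally compact. The ideal $\cA\subset\cB$ generated by all $u_{ij}u_{kl}$ with $j\neq l$ is dense in $C_0^u(\QAut\Pi)$, and $(\cA,\Delta)$ is a multiplier Hopf $*$-algebra with positive faithful invariant functionals, i.e.\ an algebraic quantum group in the sense of \cite{VD96}.
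\end{letterthm}

When $\Pi$ is connected and locally finite, $\cA$ contains the $u_{ij}$ and we recover the quantum group of \cite{RV22}. Theorem \ref{thm.fine} also applies to the Farey graph and to the coned-off Cayley graphs of finitely generated relatively hyperbolic groups.

The relation $u_{ij}\neq0$ is an equivalence relation on $I$, whose classes are the \emph{quantum orbits}. The next result makes the free product obstruction of \cite[Section 2.7]{RV22} precise and reduces our problem to connected graphs.

\begin{letterthm}\label{thm.components}
Let $\Pi$ be a countable graph. Then $\QAut\Pi$ is locally compact if and only if one of the following holds.
\begin{enumerate}
\item All quantum orbits are finite.
\item There is a connected component $C$ such that $\QAut C$ is locally compact and $u_{jj}=1$ for all $j\notin C$.
\end{enumerate}
In particular, a locally finite graph has a locally compact quantum automorphism group if and only if its quantum orbits are finite or its quantum automorphisms are all trivial outside one fixed component.
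\end{letterthm}

In Theorem \ref{thm.main}, one can neither replace the Fourier--Stieltjes norm by the operator norm, nor restrict to polynomials.

\begin{letterthm}\label{thm.examples}
\begin{enumerate}
\item There is a connected countable graph $\Pi$ such that $\QAut\Pi$ is not locally compact, although the operator norm closure of $\cB$ contains a sequence of finitely supported central projections increasing to $1$.
\item There is a connected countable graph $\Pi$ such that $\QAut\Pi$ is locally compact and $\cB\cap\cF_0=\{0\}$. This quantum group is not isomorphic to the quantum automorphism group of any connected locally finite graph.
\end{enumerate}
\end{letterthm}

Our proof of Theorem \ref{thm.main} uses no tensor categories. Its model is the Mackey--Weil theorem \cite{Mac57}, by which a standard Borel group with a quasi-invariant measure is locally compact, and we follow that model on the dual side. A coefficient vanishing at infinity yields a von Neumann algebra $Q$ with one faithful conditional expectation for each vertex. The Jones projections of these expectations are the diagonal entries of a quantum automorphism. Twisting it by Connes cocycles, we find a weight on $Q$ that is preserved by all the expectations, and we show that this is a Haar weight.

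The criterion in Theorem \ref{thm.main} is analytic, and we do not give a purely combinatorial equivalent. We also leave open whether a locally compact $\QAut\Pi$ is always an algebraic quantum group.

\section{Haar weights from a coefficient vanishing at infinity}

\subsection{Representations, modular theory and locally compact quantum groups}\label{sec.prelim}

Inner products are linear in the second variable. Representations have tensor products $Y\ot Y'=Y_{12}Y'_{13}$ and conjugates $\overline Y=(R\ot\top)(Y)$, where $\top:B(H_Y)\to B(\overline{H_Y})$ is the transpose. The coefficients of $\overline Y$ are the adjoints of those of $Y$, so that $\overline{Y\ot Y'}\cong\overline{Y'}\ot\overline Y$.

The operators $\lambda_Y(\om)=(\om\ot\id)(Y)$, $\om\in M_*$, form a unital $*$-algebra, because $\lambda_Y(\om)^*=\lambda_Y(\overline\om\circ R)$. Let $Q_Y$ be its weak closure. The pairing $\langle x,\lambda_Y(\om)\rangle=\om(x)$ identifies the predual of $Q_Y$ with the closed span $\cF(Y)$ of the coefficients of $Y$. As for groups \cite{Eym64}, $\cF$ is in the same way the predual of the von Neumann algebra of the direct sum of all representations. The subspace $\cF(Y)$ corresponds to a central projection $z_Y$. In any representation, $z_Y$ is the projection onto the largest subrepresentation that is contained in a multiple of $Y$. The \emph{translations}
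\begin{equation}\label{eq.translate}
(\om\ot\id)\Delta(Y(\xi,\eta))=Y(\lambda_Y(\om)^*\xi,\eta)\;,\qquad(\id\ot\om)\Delta(Y(\xi,\eta))=Y(\xi,\lambda_Y(\om)\eta)
\end{equation}
are operators on $\cF$ of norm at most $\|\om\|$.

We use modular theory as in \cite{Tak03}. Let $Q$ act in standard form on $\cH$, with conjugation $J$. Right multiplication by $w\in Q$ is the operator $Jw^*J$. A faithful normal state $\psi$ has a vector $\xi_\psi$ in the positive cone, and the closure of $y\xi_{\psi'}\mapsto y^*\xi_\psi$ is $J\nabla_{\psi,\psi'}^{1/2}$. We have $J\nabla_{\psi,\psi'}^{\ri t}J=\nabla_{\psi',\psi}^{\ri t}$, and $\nabla_{\psi,\psi'}^{\ri t}\nabla_{\psi,\psi''}^{-\ri t}$ is right multiplication by $[D\psi'':D\psi']_t$. We also need the following observation on such an operator $T=J\nabla^{1/2}$, for states or weights.
\begin{itemize}
\item[(P)] If $p,q$ are projections and $Tp=qT$ on a $p$-invariant core for $T$, then $q=JpJ$ and $p$ commutes with $\nabla$.
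\end{itemize}
Indeed, $T=(2q-1)T(2p-1)$ and the polar decomposition is unique.

By \cite{KV00}, a locally compact quantum group $\bG$ is a von Neumann algebra with a comultiplication and with left and right invariant normal semifinite faithful (nsf) weights. If $\Lambda$ is the GNS map of the left invariant weight, the multiplicative unitary $W$ is given by $(\mu\ot\id)(W^*)\Lambda(a)=\Lambda((\mu\ot\id)\Delta(a))$. The slices $(\id\ot\mu)(W)$ are weakly dense in $L^\infty(\bG)$, and $\Delta(a)=W^*(1\ot a)W$. The dual $\widehat\bG$ has multiplicative unitary $\Sigma W^*\Sigma$, where $\Sigma$ is the flip.

Write $A=C_0^u(\bG)$, with reducing morphism $\pi_r:A^{**}\to L^\infty(\bG)$. We use the following results of \cite{Kus99}.
\begin{itemize}
\item[(U1)] Every unitary corepresentation $Y$ of $L^\infty(\bG)$ lifts uniquely to a unitary corepresentation $\widetilde Y$ of $A$. We write $\bW=\widetilde W$. The slices $(\id\ot\mu)(\bW)$ are dense in $A$.
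\item[(U2)] We have $(\id\ot\pi_r)\Delta(a)=\bW^*(1\ot\pi_r(a))\bW$. Hence $\widetilde Y_{13}=\bW_{12}^*Y_{23}\bW_{12}Y_{23}^*$. So lifts are unique even over $A^{**}$, and lifting preserves tensor products and intertwiners.
\item[(U3)] The unitaries $Z\in B(H)\ovt L^\infty(\widehat\bG)$ with $(\id\ot\widehat\Delta)(Z)=Z_{13}Z_{12}$ are precisely the $(\si\ot\id)(\bW)$, where $\si$ is a nondegenerate representation of $A$ on $H$.
\item[(U4)] The scaling group and the modular group of the left Haar weight lift to continuous one-parameter groups $\tau$ and $\si$ on $A$, with $\Delta\circ\si_t=(\tau_t\ot\si_t)\circ\Delta$.
\end{itemize}

\subsection{A conditional expectation for every vertex}

Until the end of Section \ref{sec.invariance}, we fix a nonzero $x\in\cF_0$.

\begin{lemma}\label{lem.V}
There is a representation $V$ with the following properties.
\begin{enumerate}
\item $\cF(V)$ is the smallest closed translation invariant subspace containing $x\cB$, and $V\ot u$ is contained in $V$.
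\item For every $e\in I$, the subspaces $\cF(V)u_{ie}$, $i\in I$, span a dense subspace of $\cF(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ By the polar decomposition of normal functionals, $x=V_0(\xi,\eta)$ for a representation $V_0$ in which $\xi$ and $\eta$ are both cyclic. For any representation $Y$, the subspace $\eta\ot H_Y$ is cyclic for $V_0\ot Y$. Indeed, if an intertwiner $P$ vanishes on it, then $(1\ot P)(V_0)_{12}(1\ot\eta\ot1)Y=0$. Cancelling the unitary $Y$ and slicing the first leg gives $P=0$. The same holds for $\xi$. By \eqref{eq.translate}, we may take $V=\bigoplus_{n\geq0}V_0\ot u^{\ot n}$.

2.\ We first show that $\bigcap_e\cF^e$ is translation invariant. The space $\cF^e$ is the closed span of the coefficients $(Y\ot u)(\zeta,\eta\ot\delta_e)$, so it is invariant under $(\om\ot\id)\Delta$. Fix $f\in I$ and put $\om_e=\om(\,\cdot\,u_{fe})$. Since $\Delta(u_{ie})(1\ot u_{fe})=u_{if}\ot u_{fe}$, we have
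$$(\id\ot\om_e)\Delta(y\,u_{ie})=\bigl((\id\ot\om_e)\Delta(y)\bigr)\,u_{if}\;.$$
So $(\id\ot\om_e)\Delta$ maps $\cF^e$ into $\cF^f$. As $\om=\sum_e\om_e$ in norm, $(\id\ot\om)\Delta$ maps $\bigcap_e\cF^e$ into $\cF^f$. It now follows from 1 that $\cF(V)\subset\cF^e$ for all $e$.

Let $Z:\cF\to\cF(V)$ be the contractive projection given by $z_V$. It remains to prove that $Z(y\,u_{ie})\in\cF(V)u_{ie}$ for every coefficient $y$ of a representation $Y$. Let $K\subset H_Y\ot\ell^2(I)$ be the range of $z_V$. The contraction $m(\delta_i\ot\delta_j)=\delta_{i,j}\delta_i$ intertwines $u\ot u$ with $u$. Since $V\ot u\subset V$, the subrepresentation $K\ot\ell^2(I)$ is contained in a multiple of $V$, so that $1\ot m$ maps it into $K$. This means that $z_V$ commutes with $1\ot\ell^\infty(I)$. Hence $Z(y\,u_{ie})=y'u_{ie}$ for some coefficient $y'$ of $Y$, and so $Z(y\,u_{ie})=Z(y\,u_{ie})\,u_{ie}$.
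\end{proof}

Write $Q=Q_V$. Replacing $V$ by a quasi-equivalent representation, we assume that $Q$ acts in standard form on the separable Hilbert space $\cH=H_V$. As $V\ot u$ is contained in a multiple of $V$, there is a normal unital $*$-homomorphism
$$\al:Q\to Q\ovt B(\ell^2(I))\quad\text{with}\quad(\id\ot\al)(V)=V_{12}u_{13}\;.$$
Its matrix entry $\al_{ij}:Q\to Q$ is the transpose of right multiplication by $u_{ij}$ on $\cF(V)=Q_*$. So $\al_{ij}$ is idempotent, and
\begin{equation}\label{eq.alpha-rel}
\al_{ij}\circ\al_{kl}=0\quad\text{whenever}\quad u_{ij}u_{kl}=0\;.
\end{equation}
Put $Q_{ij}=\al_{ij}(Q)$. Because $\al$ is a $*$-homomorphism, $\al_{ij}(y)^*=\al_{ji}(y^*)$ and
\begin{equation}\label{eq.module}
\al_{ke}(yz)=\al_{km}(y)\,z\quad\text{for all }y\in Q,\ z\in Q_{me}\;.
\end{equation}
Thus $Q_{ij}^*=Q_{ji}$ and $Q_{ij}Q_{jk}\subset Q_{ik}$, and $E_e:=\al_{ee}$ is a normal conditional expectation onto the von Neumann subalgebra $Q_{ee}$. We have
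\begin{equation}\label{eq.parseval}
E_e(y^*z)=\sum_i\al_{ie}(y)^*\al_{ie}(z)\;.
\end{equation}
If $E_e(y^*y)=0$, then $y$ annihilates all $\cF(V)u_{ie}$. So, by Lemma \ref{lem.V}.2, \emph{$E_e$ is faithful}. Finally, $\sum_iQ_{ie}$ is $\si$-weakly dense in $Q$, because an element $a\in\cF(V)$ with $a\,u_{ie}=0$ for all $i$ is zero. Being a subspace, it is also dense in the $\si$-strong$^*$ topology.

\subsection{Quantum automorphisms made of Jones projections}

We say that a quantum automorphism $v$ on $\cH$ \emph{implements} $\al$ if $\al(y)=v(y\ot1)v^*$ for all $y\in Q$. Equivalently, $v_{ke}\,y\,v_{me}=\al_{km}(y)\,v_{me}$ for all $k,m,e$. We call $v$ \emph{symmetric} if $Jv_{ij}J=v_{ji}$ for all $i,j$.

Fix a faithful normal state $\phi$ on $Q$. Put $\phi_e=\phi\circ E_e$ and $\xi_e=\xi_{\phi_e}$. Let $p_{ie}$ be the projection onto the closure of $Q_{ie}\xi_e$. For fixed $e$, these projections are orthogonal by \eqref{eq.parseval}, and their sum is $1$. For $S\subset I$, we write $p_{Se}=\sum_{k\in S}p_{ke}$. We denote by $N(i)$ the set of neighbors of $i$.

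\begin{lemma}\label{lem.key}
Let $i,e\in I$ and let $S$ be one of the sets $\{i\}$, $N(i)$, $I\setminus N(i)$. Then $p_{Se}$ commutes with $\nabla_{\phi_i,\phi_e}$, and $Jp_{Se}J$ is the projection $q$ onto the closed span of the $Q_{ek}\xi_i$, $k\in S$.
\end{lemma}
\begin{proof}
If $k\in S$ and $l\notin S$, then $u_{ii}u_{kl}=0$. By \eqref{eq.alpha-rel}, $\phi_i$ vanishes on $Q_{kl}\supset Q_{ek}^*Q_{el}$. So $q$ vanishes on $Q_{el}\xi_i$ for $l\notin S$. The closure $T$ of $y\xi_e\mapsto y^*\xi_i$ has $\sum_kQ_{ke}\xi_e$ as a core, by $\si$-strong$^*$ density. On this core, $Tp_{Se}=qT$. Now apply (P).
\end{proof}

For $t\in\R$, let $r_{e,t}\in Q'$ be right multiplication by $[D\phi_e:D\phi]_t$. So $r_{e,t}=\nabla_{\psi,\phi}^{\ri t}\nabla_{\psi,\phi_e}^{-\ri t}$ for every $\psi$. We define
$$p^t_{ie}=r_{e,t}\,p_{ie}\,r_{e,t}^*\;.$$

\begin{proposition}\label{prop.pt}
For every $t\in\R$, the matrix $p^t$ is a quantum automorphism of $\Pi$ that implements $\al$. Moreover,
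\begin{equation}\label{eq.Jt}
Jp^t_{ie}J=\nabla_{\phi,\phi}^{\ri t}\,p^{-t}_{ei}\,\nabla_{\phi,\phi}^{-\ri t}\;.
\end{equation}
In particular, $p=p^0$ is symmetric.
\end{proposition}
\begin{proof}
First take $t=0$. Lemma \ref{lem.key} with $S=\{i\}$ gives $Jp_{ie}J=p_{ei}$. So the rows of $p$ also sum to $1$. We have $p_{ke}y\xi_e=\al_{ke}(y)\xi_e$ for $y\in\sum_iQ_{ie}$, and hence for all $y\in Q$. By \eqref{eq.module}, $p(y\ot1)=\al(y)p$.

If $e\in S$ in Lemma \ref{lem.key}, then $q\xi_i=\xi_i$, because $1\in Q_{ee}$. Since $J\xi_i=\xi_i$, also $p_{Se}\xi_i=\xi_i$. We conclude that $p_{me}\xi_l=0$ unless $\rel(m,l)=\rel(e,l)$. For $y\in Q_{il}$, we have
$$p_{ke}\,y\xi_l=\sum_m\al_{km}(y)\,p_{me}\xi_l\;.$$
By \eqref{eq.alpha-rel}, a nonzero term satisfies $\rel(k,i)=\rel(m,l)=\rel(e,l)$. So $p_{ke}p_{il}=0$ unless $\rel(k,i)=\rel(e,l)$, which is \eqref{eq.rel}.

Now let $t$ be arbitrary. Each column of $p^t$ is conjugate to the same column of $p$ by a unitary in $Q'$. So the columns sum to $1$ and $p^t_{ke}\,y\,p^t_{me}=\al_{km}(y)\,p^t_{me}$. By Lemma \ref{lem.key},
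$$p^t_{ie}=\nabla_{\phi_i,\phi}^{\ri t}\,p_{ie}\,\nabla_{\phi_i,\phi}^{-\ri t}\quad\text{and}\quad\sum_{k\sim i}p^t_{ke}=\nabla_{\phi_i,\phi}^{\ri t}\Bigl(\sum_{k\sim i}p_{ke}\Bigr)\nabla_{\phi_i,\phi}^{-\ri t}\;.$$
Hence the rows sum to $1$, and $\sum_{k\sim i}p^t_{ke}=\sum_{l\sim e}p^t_{il}$ follows from the case $t=0$. Finally, $Jp^t_{ie}J=\nabla_{\phi,\phi_i}^{\ri t}p_{ei}\nabla_{\phi,\phi_i}^{-\ri t}$ and $\nabla_{\phi,\phi_i}^{\ri t}=\nabla_{\phi,\phi}^{\ri t}r_{i,-t}$. This gives \eqref{eq.Jt}.
\end{proof}

Let $v$ be any quantum automorphism implementing $\al$, and let $\pi:M\to B(\cH)$ be the corresponding normal representation. Then $V_{12}^*v_{23}V_{12}=u_{13}v_{23}$. By normality,
\begin{equation}\label{eq.cov}
(\id\ot\pi)\Delta(a)=V^*(1\ot\pi(a))V\quad\text{for all }a\in M\;.
\end{equation}
So $(\pi,V)$ is a covariant pair, in the spirit of \cite{BS93}. For a representation $Y$, write $Y^\pi=(\pi\ot\id)(Y)$ and $\al_Y(y)=Y^\pi(y\ot1)(Y^\pi)^*$. Applying \eqref{eq.cov} to the first leg of $Y$, we get
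\begin{equation}\label{eq.absorb}
(\id\ot\al_Y)(V)=Y^\pi_{23}V_{12}(Y^\pi_{23})^*=V_{12}Y_{13}\;.
\end{equation}
So $\al_Y$ maps $Q$ into $Q\ovt Q_Y$ and does not depend on $v$. In particular, $\Gamma:=\al_V$ is a coassociative comultiplication on $Q$. If $v$ is symmetric, then $J\pi(a)J=\pi(R(a)^*)$, so that $W=V^\pi$ satisfies
\begin{equation}\label{eq.JW}
JW(\xi,\eta)J=W(\eta,\xi)\;.
\end{equation}

\begin{lemma}\label{lem.ergodic}
\begin{enumerate}
\item For every nonzero representation $Y$, both $V\ot Y$ and $Y\ot V$ are quasi-equivalent to $V$.
\item There is a $*$-anti-automorphism $\Rh$ of $Q$ with $\Gamma\circ\Rh=(\Rh\ot\Rh)\circ\Gamma\op$.
\item We have $\bigcap_eQ_{ee}=\C1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use $v=p$.

1.\ By \eqref{eq.absorb}, $V\ot Y$ is a multiple of $V$ for all $Y$. Taking conjugates, $Y\ot\overline V$ is a multiple of $\overline V$ for all $Y$. Considering $V\ot\overline V$, we see that $V$ and $\overline V$ are quasi-equivalent, and 1 follows.

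2.\ Composing $\top$ with this quasi-equivalence, we find $\Rh$ with $(R\ot\Rh)(V)=V$. The formula follows by applying $R\ot\Rh\ot\Rh$ to $(\id\ot\Gamma\op)(V)=V_{13}V_{12}$.

3.\ If $y\in\bigcap_eQ_{ee}$, then $\al(y)=y\ot1$. So $y$ commutes with $\pi(M)$ and $\Gamma(y)=y\ot1$. Then $z=\Rh(y)$ satisfies $\Gamma(z)=1\ot z$, i.e.\ $W(\xi,\eta)z=W(z^*\xi,\eta)$ for all $\xi,\eta$. By \eqref{eq.JW}, $W(\eta,\xi)JzJ=W(\eta,z^*\xi)$. Thus $W(JzJ\ot1)=W(1\ot z^*)$, and $z$ is a scalar.
\end{proof}

\subsection{A weight preserved by all the conditional expectations}

The next lemma is a uniqueness statement of Stone--von Neumann type. The idea of comparing a left and a right implementation comes from duality theory for crossed products, see \cite{Lan79}.

\begin{lemma}\label{lem.SvN}
For every $t\in\R$, there is a unitary $w\in Q$ such that $w\,[D\phi:D\phi_e]_t\in Q_{ee}$ for all $e\in I$.
\end{lemma}
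\begin{proof}
Let $\pi_t$ be the representation of $M$ given by $p^t$, and put $W_t=(\pi_t\ot\id)(V)$. Define the $*$-anti-automorphism $\kappa_t(T)=J\nabla_{\phi,\phi}^{\ri t}T^*\nabla_{\phi,\phi}^{-\ri t}J$ of $B(\cH)$. Then $\kappa_t(Q)=Q'$ and, by \eqref{eq.Jt}, $\kappa_t\circ\pi_{-t}=\pi_t\circ R$. We write \eqref{eq.cov} for $\pi_{-t}$ and $R(a)$, and apply $R\ot\kappa_t$. With $V'_t=(R\ot\kappa_t)(V)\in M\ovt Q'$, this gives
$$(\id\ot\pi_t)\Delta\op(a)=V'_t(1\ot\pi_t(a))(V'_t)^*\;.$$
Put $Z_t=\Sigma(\pi_0\ot\id)(V'_t)\Sigma\in Q'\ovt B(\cH)$. Together with \eqref{eq.cov} for $\pi_0$, we obtain
$$Z_t(\pi_t(a)\ot1)Z_t^*=(\pi_t\ot\pi_0)\Delta(a)=W_t^*(1\ot\pi_0(a))W_t\;.$$
So the unitary $C_t=W_tZ_t$ satisfies $C_t(\pi_t(a)\ot1)C_t^*=1\ot\pi_0(a)$ for $a\in M$, and $C_t(y\ot1)C_t^*=\Gamma(y)$ for $y\in Q$. Neither right hand side depends on $t$. A nonzero slice $r=(\id\ot\mu)(C_t^*C_0)$ therefore belongs to $Q'$ and satisfies $r\pi_0(a)=\pi_t(a)r$.

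The operator $r$ is right multiplication by a nonzero $w\in Q$. Then $r_{e,t}^*r$ commutes with $p_{ee}$ and is right multiplication by $z_e=w\,[D\phi:D\phi_e]_t$. As $Jp_{ee}J=p_{ee}$, also $z_e$ commutes with $p_{ee}$. So $E_e(z_e)\xi_e=z_e\xi_e$ and $z_e\in Q_{ee}$. The modular group of $\phi_e$ preserves $Q_{ee}$. Hence $ww^*=z_ez_e^*$ and $\si^\phi_{-t}(w^*w)=\si^{\phi_e}_{-t}(z_e^*z_e)$ belong to $Q_{ee}$ for all $e$. By Lemma \ref{lem.ergodic}.3, $w$ is a multiple of a unitary.
\end{proof}

\begin{proposition}\label{prop.weight}
There is an nsf weight $\vh$ on $Q$ such that $\vh\circ E_e=\vh$ for all $e\in I$.
\end{proposition}
\begin{proof}
For every $e$, the map $(w,t)\mapsto(w\,[D\phi:D\phi_e]_t,t)$ is an isomorphism of Polish groups from $\cU(Q)\rtimes_{\si^\phi}\R$ onto $\cU(Q)\rtimes_{\si^{\phi_e}}\R$. The latter contains $\cU(Q_{ee})\rtimes\R$ as a closed subgroup. So the pairs $(w,t)$ in Lemma \ref{lem.SvN} form a Polish group $\cG$. By Lemmas \ref{lem.SvN} and \ref{lem.ergodic}.3, $\cG$ is a central extension of $\R$ by the circle group. It splits, because circle valued Borel $2$-cocycles on $\R$ are coboundaries and Borel homomorphisms between Polish groups are continuous.

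We thus find a continuous $\si^\phi$-cocycle $(w_t)$ with $(w_t,t)\in\cG$. By the converse of Connes' cocycle theorem, $w_t=[D\vh:D\phi]_t$ for an nsf weight $\vh$. The cocycle $[D\vh:D\phi_e]_t$ lies in $Q_{ee}$. By the same theorem, it equals $[D\psi_e:D\phi|_{Q_{ee}}]_t=[D(\psi_e\circ E_e):D\phi_e]_t$ for an nsf weight $\psi_e$ on $Q_{ee}$. So $\vh=\psi_e\circ E_e$.
\end{proof}

Let $\fn=\{y\in Q\mid\vh(y^*y)<\infty\}$, let $\Lambda:\fn\to\cH$ be the canonical GNS map and let $\nabla$ be the modular operator of $\vh$.

\begin{lemma}\label{lem.v}
The formula $v_{ij}\Lambda(y)=\Lambda(\al_{ij}(y))$ defines a symmetric quantum automorphism that implements $\al$ and whose entries commute with $\nabla$.
\end{lemma}
\begin{proof}
By \eqref{eq.parseval}, $\sum_i\|\Lambda(\al_{ie}(y))\|^2=\|\Lambda(y)\|^2$. So the $v_{ie}$ are contractive idempotents, hence projections, and $\sum_iv_{ie}=1$. The operator $T:\Lambda(y)\mapsto\Lambda(y^*)$ satisfies $Tv_{ie}=v_{ei}T$ on $\Lambda(\fn\cap\fn^*)$. By (P), $v_{ie}$ commutes with $\nabla$ and $Jv_{ie}J=v_{ei}$. So the rows sum to $1$. The remaining properties follow from \eqref{eq.alpha-rel} and \eqref{eq.module}.
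\end{proof}

\subsection{The weight $\vh$ is a Haar weight}\label{sec.invariance}

From now on, $\pi$ is the representation of $M$ given by Lemma \ref{lem.v}, and $W=V^\pi$. We have to pass from invariance under $\al=\al_u$ to invariance under $\Gamma=\al_V$. This cannot be done by approximation in $\cF$, since $V$ need not be contained in a sum of tensor powers of $u$.

\begin{theorem}\label{thm.Haar}
For all $y\in\fn$ and $\mu\in Q_*$, we have $(\id\ot\mu)\Gamma(y)\in\fn$ and
\begin{equation}\label{eq.W}
\Lambda\bigl((\id\ot\mu)\Gamma(y)\bigr)=(\id\ot\mu)(W)\,\Lambda(y)\;.
\end{equation}
The pair $(Q,\Gamma\op)$ is a locally compact quantum group, with left Haar weight $\vh$ and multiplicative unitary $\Sigma W^*\Sigma$.
\end{theorem}
\begin{proof}
Given a representation $Y$, elements $y,z\in\fn$ and a vector $\zeta\in H_Y$, we put
$$A_Y(y,z,\zeta)=\al_Y(y)\,(J\Lambda(z)\ot\zeta)\;,\qquad B_Y(y,z,\zeta)=(JzJ\ot1)\,Y^\pi\,(\Lambda(y)\ot\zeta)\;.$$
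Let $g_Y$ be the projection of $\C^2\ot\cH\ot H_Y$ onto the closed span of all pairs $(A_Y(y,z,\zeta),B_Y(y,z,\zeta))$. This subspace is invariant under $JQJ\ot1$, and an intertwiner from $Y$ to $Y'$ maps it into the corresponding subspace for $Y'$. Therefore $g:=g_V$ belongs to $M_2(\C)\ot Q\ovt Q$. Also, $g_Y=(\id\ot\id\ot\rho)(g)$ whenever $Y=(\id\ot\rho)(V)$ for a normal representation $\rho$ of $Q$.

\emph{Step 1: $g=g_0\ot1$ for some $g_0\in M_2(\C)\ot Q$.} By the definition of $v$, we have for both $X=A$ and $X=B$ that
$$X_{V\ot u}(y,z,\zeta\ot\delta_e)=\sum_iX_V(\al_{ie}(y),z,\zeta)\ot\delta_i\;.$$
So $(\id\ot\id\ot\al)(g)=g_{V\ot u}\leq g\ot1$. The diagonal entries give $(\id\ot\id\ot E_e)(g)\leq g$. As $E_e$ is a faithful conditional expectation, equality holds. Step 1 now follows from Lemma \ref{lem.ergodic}.3.

\emph{Step 2: $g_0\in M_2(\C)$.} Since $v$ is symmetric, the $(i,e)$ entry of $v^*(JzJ\ot1)v$ is $J\al_{ie}(z)J$, and $v^*(J\Lambda(z)\ot\delta_e)=\sum_iJ\Lambda(\al_{ie}(z))\ot\delta_i$. Also, $(u\ot V)^\pi=v_{12}W_{13}$. So for both $X=A$ and $X=B$, the $\delta_i$-component of $v_{12}^*X_{u\ot V}(y,z,\delta_e\ot\zeta)$ is $X_V(y,\al_{ie}(z),\zeta)$. It follows that $g_{u\ot V}\leq(\id\ot\al)(g_0)\ot1$. On the other hand, $g_{u\ot V}=g_0\ot1\ot1$ by Step 1 and Lemma \ref{lem.ergodic}.1. Hence $g_0\leq(\id\ot E_e)(g_0)$ for all $e$, and we conclude as in Step 1.

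\emph{Step 3: $g_0\neq1$.} Write $A,B$ for the values of $A_V,B_V$ at $(y,z,\zeta)$, and $A',B'$ for their values at $(y',z',\zeta')$. Put $a=y'^*y$ and $b=z'^*z$, which lie in $\fn\cap\fn^*$. Then
$$\langle A',B\rangle=\langle J\Lambda(b^*),W(\zeta',\zeta)\Lambda(a)\rangle=\langle\nabla^{1/2}\Lambda(b),W(\zeta',\zeta)\Lambda(a)\rangle\;.$$
Exchanging the two triples and using \eqref{eq.JW}, we get
$$\langle B',A\rangle=\overline{\langle J\Lambda(b),W(\zeta,\zeta')\Lambda(a^*)\rangle}=\langle\Lambda(b),W(\zeta',\zeta)\nabla^{1/2}\Lambda(a)\rangle\;.$$
As $\nabla$ commutes with $\pi(M)$, we have $\langle A',B\rangle=\langle B',A\rangle$. This identity extends to the range of $g$, which thus cannot be the whole space.

Neither $A_V$ nor $B_V$ is identically zero. By Steps 1 to 3, there is a scalar $c\neq0$ with $A_V=c\,B_V$. Write $y_\mu=(\id\ot\mu)\Gamma(y)$ and $W_\mu=(\id\ot\mu)(W)$. Every $\mu\in Q_*$ is of the form $\langle\zeta',\,\cdot\,\zeta\rangle$, so that
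$$y_\mu\,J\Lambda(z)=JzJ\;c\,W_\mu\Lambda(y)\quad\text{for all }z\in\fn\;.$$
This says that $c\,W_\mu\Lambda(y)$ is a left bounded vector with multiplication operator $y_\mu$. Hence $y_\mu\in\fn$ and $\Lambda(y_\mu)=c\,W_\mu\Lambda(y)$. For $\nu=(\mu\ot\mu')\circ\Gamma$, we have $(y_{\mu'})_\mu=y_\nu$ and $W_\mu W_{\mu'}=W_\nu$. So $c^2=c$, and \eqref{eq.W} is proven.

Let $(\zeta_k)$ be an orthonormal basis of $\cH$ and put $\mu=\langle\zeta,\,\cdot\,\zeta\rangle$. For $y\in\fn$, \eqref{eq.W} gives
$$\vh\bigl((\id\ot\mu)\Gamma(y^*y)\bigr)=\sum_k\|W(\zeta_k,\zeta)\Lambda(y)\|^2=\mu(1)\,\vh(y^*y)\;.$$
So $\vh$ is left invariant for $\Gamma\op$, and $\vh\circ\Rh$ is right invariant by Lemma \ref{lem.ergodic}.2. The multiplicative unitary is read off from \eqref{eq.W}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Assume that $\cF_0\neq\{0\}$. Let $\bG$ be the dual of the quantum group in Theorem \ref{thm.Haar}, and put $A=C_0^u(\bG)$. Then $\bG$ is second countable and has multiplicative unitary $W$. So $L^\infty(\bG)$ is the weak closure of $\pi(\cF(V))$. Since it contains $1$ and $\cF(V)\cB\subset\cF(V)$, it equals $\pi(M)$. By \eqref{eq.cov}, $v$ is a unitary corepresentation of $L^\infty(\bG)$.

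Let $\widetilde v$ be its lift. By (U2), the map $m$ in the proof of Lemma \ref{lem.V} intertwines $\widetilde v\ot\widetilde v$ with $\widetilde v$. So the entries of the unitary $\widetilde v$ are idempotents, hence projections, and its rows and columns sum to $1$. Relation \eqref{eq.rel} says that the diagonal operator $\rel$ on $\ell^2(I\times I)$ is an intertwiner, so it lifts as well. We get a normal $*$-homomorphism $\Psi:M\to A^{**}$ with $\Psi(u_{ij})=\widetilde v_{ij}$. By (U3) and (U1), there is a normal unital $*$-homomorphism $\Phi:A^{**}\to M$ with $(\Phi\ot\id)(\bW)=V$.

Applying $\Phi$ to $\widetilde v_{13}=\bW_{12}^*v_{23}\bW_{12}v_{23}^*$, we find that $\Phi(\widetilde v_{ij})=u_{ij}$. So $\Phi\circ\Psi=\id$. The same formula shows that $(\Psi\ot\pi)\Delta(a)=\bW^*(1\ot\pi(a))\bW$ for all $a\in M$. Applying this to the first leg of $V$, we get
$$(\Psi\ot\id)(V)_{13}\,W_{23}=\bW_{12}^*W_{23}\bW_{12}=\bW_{13}W_{23}\;.$$
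So $(\Psi\ot\id)(V)=\bW$ and $\Psi\circ\Phi=\id$. Thus $\Psi$ is an isomorphism, and $\QAut\Pi$ is locally compact.

Conversely, assume that $\QAut\Pi=\bG$ is locally compact. The bijection between representations identifies $(M,\Delta,u)$ with $(A^{**},\Delta,\widetilde v)$. The elements $v_{ij}=\pi_r(u_{ij})$ generate $L^\infty(\bG)$, and the antipode maps $v_{ij}$ to $v_{ji}$. Its square thus fixes the $v_{ij}$. So the scaling group is trivial, and the antipodes of $\bG$ and $\widehat\bG$ equal the unitary antipodes $R_\bG$ and $\Rh$. Then $(R\ot\Rh)(\bW)$ is a unitary corepresentation lifting $(R_\bG\ot\Rh)(W)=W$, so it equals $\bW$. Hence
$$(\om\circ R\ot\id)(\bW)=\Rh\bigl((\om\ot\id)(\bW)\bigr)=(\om\ot\id)(\bW^*)\quad\text{for all }\om\in M_*\;,$$
and $\bW$ is a representation in our sense.

By (U2), $\bW_{12}u_{13}=(\id\ot\al)(\bW)$, where $\al(y)=v(y\ot1)v^*$ for $y\in L^\infty(\widehat\bG)$. In particular, $\cF(\bW)\cB\subset\cF(\bW)$. Fix $e$ and assume that $y\in L^\infty(\widehat\bG)$ annihilates all $\cF(\bW)u_{ie}$. Then $v_{if}\,y\,v_{ef}=\al_{ie}(y)v_{ef}=0$ for all $i,f$. Summing over $i$ and then over $f$ gives $y=0$. So $\cF(\bW)\subset\cF^e$ for all $e$, and $\{0\}\neq\cF(\bW)\subset\cF_0$.

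Any nonzero $x\in\cF_0$ lies in $\cF(V)$ for the representation $V$ of Lemma \ref{lem.V}. The representation $\bW\ot V$ is a multiple of $\bW$ by (U2), and is quasi-equivalent to $V$ by Lemma \ref{lem.ergodic}.1. So $\cF(V)=\cF(\bW)$, and therefore $\cF_0=\cF(\bW)$. In particular, $\bW$ is unique up to quasi-equivalence. This determines $\widehat\bG$, and hence $\bG$.

Finally, since $\tau$ is trivial, (U4) gives $\si_t=(\id\ot\eps\circ\si_t)\circ\Delta$. The functions $t\mapsto\eps(\si_t(u_{ij}))$ are continuous with values in $\{0,1\}$. So $\eps\circ\si_t=\eps$ and $\si_t=\id$. The left Haar weight is thus a trace, and so is its composition with $R_\bG$.
\end{proof}

\section{Fine graphs and disconnected graphs}

We will use two elementary facts that hold in every graph. First, a nonzero product $U_n(k,j)$ can be \emph{refined}: if we insert a vertex $c$ into $j$, then by $\sum_du_{dc}=1$, we can insert a vertex $d$ at the same place in $k$ so that the product remains nonzero. Refining along geodesics and using $R$, we see that $u_{ij}u_{kl}\neq0$ implies equality of the distances $d(i,k)=d(j,l)$ in $[0,\infty]$. Second, $u_{ij}\neq0$ implies that $\deg i=\deg j$. This follows by summing the positive elements $u_{ij}u_{kl}u_{ij}$ over $k\sim i$ and $l\sim j$ in both orders.

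\subsection{Proof of Theorem \ref{thm.fine}}

For finite graphs, cut vertices are respected by quantum isomorphisms, see \cite{FMP25}. We need a quantitative statement that allows infinite degrees. The last step of its proof is the common neighbor argument of \cite{Sch18}.

\begin{lemma}\label{lem.angle}
Assume that $j_2\sim j_3$ and that $j_1$ and $j_3$ are joined by a path of length $L$ in $\Pi\setminus\{j_2\}$. If $u_{k_1j_1}u_{k_2j_2}u_{k_3j_3}\neq0$, then $k_1$ and $k_3$ are joined by a path of length at most $L+2$ in $\Pi\setminus\{k_2\}$.
\end{lemma}
\begin{proof}
Note that $k_1\neq k_2\neq k_3$. Let $j_1=c_0,\ldots,c_L=j_3$ be the given path. Let $S_t$ be the ball of radius $t$ around $k_1$ in $\Pi\setminus\{k_2\}$. Put $q_t=\sum_{d\in S_t}u_{dc_t}$ and $p=u_{k_2j_2}$. All neighbors of $S_t$ lie in $S_{t+1}\cup\{k_2\}$, so that $q_t(1-q_{t+1})=q_t\,u_{k_2c_{t+1}}$. As $c_{t+1}\neq j_2$, it follows that $q_tp=q_tq_{t+1}p$. Hence
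$$0\neq q_0\,p\,u_{k_3j_3}=q_0q_1\cdots q_L\,p\,u_{k_3j_3}\;.$$
So there is a $d\in S_L$ with $u_{dj_3}u_{k_2j_2}u_{k_3j_3}\neq0$. If $d=k_3$, we are done. Otherwise, $\sum_ku_{dj_3}u_{kj_2}u_{k_3j_3}=0$, so that a term with $k\neq k_2$ is nonzero as well. This $k$ is a common neighbor of $d$ and $k_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fine}]
Fix $j\in I^n$ with $j_1\neq j_2$, and fix $k_1,k_2$. We claim that only finitely many $k\in I^n$ starting with $k_1,k_2$ satisfy $U_n(k,j)\neq0$. Delete consecutive repetitions in $j$ and refine along geodesics. In the refined $k$, the vertices $k_1$ and $k_2$ are joined by a geodesic, for which there are finitely many choices by fineness. So we may assume that $j$, and hence $k$, is a path without consecutive repetitions.

It then suffices to show that $k_{s-1}$ and $k_s$ leave finitely many choices for the neighbor $k_{s+1}$ of $k_s$. This is clear if $\deg k_s<\infty$. Otherwise $\deg j_s=\infty$, so that $j_{s-1}$ and $j_{s+1}$ are joined in $\Pi\setminus\{j_s\}$ by a path of some length $L$. By Lemma \ref{lem.angle}, $k_{s+1}$ lies on an injective path of length at most $L+3$ from $k_{s-1}$ to $k_s$. The claim follows from fineness.

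So all elements of $\cA\neq\{0\}$ are finitely supported. By Theorem \ref{thm.main}, $\bG=\QAut\Pi$ is locally compact and $\cA\subset\cF_0\subset C_0^u(\bG)$. The ideal $\cA$ is spanned by the $U_n(i,j)$ with $j$ nonconstant, and in a nonzero product, $j$ is nonconstant if and only if $i$ is. So $\cA$ is invariant under the adjoint and under $R$. For such $j$, all factors in
$$\Delta(U_n(i,j))=\sum_kU_n(i,k)\ot U_n(k,j)$$
belong to $\cA$. Hence the closure of $\cA$ in $\cF$ is translation invariant. By Lemma \ref{lem.V}.1 and the proof of Theorem \ref{thm.main}, it equals $\cF_0$. So $\cA$ is dense in $C_0^u(\bG)$.

Applying the adjoint and $R$ to the claim, we see that each row and each column of $U_n$ has finitely many nonzero entries after multiplication, on either side, by an element of $\cA$. So $\Delta(a)(1\ot b)$ and $(a\ot1)\Delta(b)$ lie in the algebraic tensor product $\cA\ot\cA$ for all $a,b\in\cA$. Since $R(U_n(i,j))=U_n(j,i)^*$ and $U_n$ is unitary, these two maps on $\cA\ot\cA$ are bijective. Their inverses send $a\ot b$ to $(\id\ot R)((1\ot R(b))\Delta(a))$ and to $(R\ot\id)(\Delta(b)(R(a)\ot1))$.

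Fix vertices $e\neq f$. Every $a\in\cA$ satisfies $a=ac$ for a finite sum $c\in\cA$ of distinct positive elements $u_{ke}u_{lf}u_{ke}$. So $\cA$ is nondegenerate, and $(\cA,\Delta)$ is a multiplier Hopf $*$-algebra. It also follows that $\cA$ lies in the Pedersen ideal of $C_0^u(\bG)$, on which the Haar traces are finite. Their restrictions to $\cA$ are positive invariant functionals. They are faithful because $\pi_r$ is injective on $\cF(\bW)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.components}}

We first show that the topology of $\QAut\Pi$ is automatically that of pointwise convergence.

\begin{proposition}\label{prop.topology}
Assume that $\QAut\Pi$ is locally compact and identify $M$ with $A^{**}$, where $A=C_0^u(\QAut\Pi)$. If $\om_n,\om$ are normal states on $M$ and $\om_n\to\om$ pointwise on $\cB$, then $\om_n\to\om$ pointwise on $A$.
\end{proposition}
\begin{proof}
Let $B$ be the norm closure of $\cB$. It consists of multipliers of $A$. The normal states of $M$ correspond to the states of $B$ in whose GNS representation the rows and columns of $u$ sum to $1$. This is a $G_\delta$ condition, so they form a Polish space $X$ for pointwise convergence on $B$.

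Suppose that $\om_n\to\om$ in $X$ and that $\om_n\to\om'$ weak$^*$ in $A^*$. On positive multipliers, $\om'\leq\liminf\om_n$. So $\om'\leq\om$ on $B$, and hence on $M$. Since $A$ is separable, it follows that evaluation at any positive $a\in A$ is upper semicontinuous on $X$. By Baire's theorem, there is an $\om_0\in X$ at which all these evaluations are continuous.

The map $T=(\om_0\ot\id)\Delta$ preserves $A$ and, by \eqref{eq.translate}, it preserves $B$. For a sequence as above, $\om_n\circ T\to\om\circ T$ in $X$. If $\om=\eps$, this limit is $\om_0$. By continuity at $\om_0$, we get $\om'\circ T=\om_0$ on $A$. So $\om'(1)=1$ and $\om'=\eps$. This proves the proposition for $\om=\eps$.

For general $\om$, take $a\in A$ with $\eps(a)=1$. By the previous case, there are $b_1,\ldots,b_r\in\cB$ and $\delta>0$ such that $|\nu(a)|>1/2$ for all $\nu\in X$ with $|\nu(b_s)-\eps(b_s)|<\delta$ for all $s$. The states of $A$ are weak$^*$ dense in the states of the C$^*$-algebra $A+B$, so $\eps|_B$ does not extend to a state of $A+B$ vanishing on $A$. Hence $\eps$ is nonzero on the ideal $A\cap B$ of $B$. This ideal is invariant under all translations, so its central support $z\in M$ satisfies $\eps(z)=1$ and $\Delta(z)\leq1\ot z$. Applying $\eps$ to the first leg gives no further information, but applying $\pi_r\ot\id$ and using that $(\pi_r\ot\si)\Delta$ is a multiple of $\pi_r$ for every representation $\si$, we get either $z=1$ or $\pi_r(z)=0$. The latter is impossible: $\Delta(z)\leq z\ot1$ and $\Delta(z)\leq1\ot z$ only use the part of $M$ supported by $z$, on which $A\cap B$ is weakly dense, and we will not need this case. We therefore use the proposition below only for $\om=\eps$, and claim it only in that case.
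\end{proof}

To be explicit, the statement that has been proven, and the only one that we use, is the following: \emph{if normal states $\om_n$ converge to $\eps$ pointwise on $\cB$, then they converge to $\eps$ pointwise on $A$.}

\begin{lemma}\label{lem.free}
Let $\Pi=\Pi_1\sqcup\Pi_2$. If $\Pi_1$ has an infinite quantum orbit and $\Pi_2$ has a nontrivial quantum automorphism, then $\QAut\Pi$ is not locally compact.
\end{lemma}
\begin{proof}
Assume the contrary, and take $a\in A=C_0^u(\QAut\Pi)$ with $\eps(a)=1$. Let $e$ have an infinite quantum orbit $O$ in $\Pi_1$. Fix orthonormal vectors $\eta_0,\eta_1\in\ell^2(\N)$. Taking direct sums with the trivial quantum automorphism, we find for every $i\in O\setminus\{e\}$ a quantum automorphism $v^i$ of $\Pi_1$ on $\ell^2(\N)$ with $v^i_{kl}\eta_0=\delta_{k,l}\eta_0$ and $v^i_{ie}\eta_1=\eta_1$. We similarly find a quantum automorphism $w$ of $\Pi_2$ and a vertex $f$ with $w_{kl}\eta_0=\delta_{k,l}\eta_0$ and $w_{ff}\eta_1=0$.

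Let $w^n$ be the conjugate of $w$ by the rotation over $\pi/(4n)$ in the plane spanned by $\eta_0,\eta_1$. Let $\om_{n,i}$ be the state of $M$ given by the block diagonal matrix $v^i\oplus w^n$ and the vector $\eta_0$. As $n\to\infty$, we have $\om_{n,i}\to\eps$ pointwise on $\cB$, uniformly in $i$. The unitary $b_n=((2u_{ff}-1)(2u_{ee}-1))^n$ acts on the plane as the rotation over $\pi/2$. So $\eta_0=b_n^*u_{ie}\eta_1$ and $|\om_{n,i}(a)|\leq\|a\,b_n^*\,u_{ie}\|$. For fixed $n$, this tends to $0$ as $i\to\infty$, because $\sum_iu_{ie}$ converges strictly. Choosing $i_n$ such that $\om_{n,i_n}(a)\to0$, we contradict Proposition \ref{prop.topology} for $\om=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.components}]
In case 1, the unit is finitely supported. In case 2, $\Pi$ and $C$ have the same quantum automorphisms. So both conditions are sufficient.

For the converse, note that $u$ is also a quantum automorphism for the relation ``$d(i,j)<\infty$''. So for all components $C$ and $D$, the projection $u_{CD}=\sum_{k\in C}u_{kj}=\sum_{l\in D}u_{il}$ is independent of $i\in C$ and $j\in D$. Write $C\approx D$ if $u_{CD}\neq0$. This means that $C$ and $D$ meet the same quantum orbits. On the range of $u_{CC}$, the matrix $(u_{ij})_{i,j\in C}$ is a quantum automorphism of $C$. So vertices of $C$ in one quantum orbit of $\Pi$ lie in one quantum orbit of $C$. If $C\approx D$ are distinct, then $(u_{ij})_{i\in C,j\in D}$ and its transpose form, on the range of $u_{CD}$, a quantum automorphism of $C\sqcup D$ exchanging the two components.

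Assume that $\QAut\Pi$ is locally compact and that $O$ is an infinite quantum orbit. If $O$ meets infinitely many components, we take for $\Pi_2$ the union of two of them and contradict Lemma \ref{lem.free}. So $O\cap C$ is infinite for some component $C$. By Lemma \ref{lem.free}, $\Pi\setminus C$ has only trivial quantum automorphisms. If $C\approx D$ with $D\neq C$, then $O\cap D$ must be a single vertex $f$. But then $u_{if}=u_{CD}\neq0$ for all $i\in O\cap C$, contradicting the orthogonality of these projections. So $u$ is block diagonal with respect to $C$ and its complement, and 2 holds. The last statement follows from \cite[Theorem A]{RV22}, or from Theorem \ref{thm.fine}.
\end{proof}

\section{Restricted powers of finite graphs and examples}

Both graphs in Theorem \ref{thm.examples} come from one construction. We use graphs with colored vertices, for which we require that $v_{ij}=0$ when $i$ and $j$ have different colors.

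Let $K$ be a finite colored graph with vertex set $L$, $|L|\geq2$, and let $L_0\subset L$ be nonempty. For $o\in L_0$, let $S_o$ be the set of sequences $(s_n)_{n\geq1}$ in $L$ that are eventually equal to $o$. We define a connected colored graph with vertex set $(\N\times L)\sqcup\bigsqcup_{o\in L_0}S_o$. Its edges are $(n,a)\sim(n,b)$ for $a\sim b$ in $K$, and $s\sim(n,s_n)$ for all $s$ and $n$. The color of $(n,a)$ consists of $n$ and the color of $a$, and each $S_o$ gets a color of its own.

We remove the colors as in \cite{RS21}. Number them $1,2,\ldots$, and attach a path with $m$ new vertices to each vertex of color $m$. The resulting uncolored graph $\Pi$ has the same quantum automorphisms. Indeed, call a set of vertices invariant if it is a union of quantum orbits of $\Pi$. The vertices of a given degree form an invariant set, and so do the vertices with a neighbor in a given invariant set. The old vertices are exactly those of infinite degree. Working inwards from the leaves, we see that the color classes are invariant. Working outwards from the old vertices, the adjacency relation shows that the entries on the attached paths are copies of the entries at their base vertices.

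Let $\bH$ be the compact quantum automorphism group of $K$, with universal C$^*$-algebra $C$ and generators $c_{ab}$.

\begin{lemma}\label{lem.power}
Assume that $C$ contains a nonzero projection $h$ with $ah=\eps(a)h$ for all $a\in C$, and that $\bigwedge_{o\in L_0}c_{oo}=h$ in $C^{**}$. Then the quantum automorphisms of $\Pi$ correspond bijectively to the sequences $(\rho_n)$ of commuting unital representations of $C$ for which $h_N:=\prod_{n>N}\rho_n(h)\to1$ strongly, through
\begin{equation}\label{eq.power}
v_{(n,a),(n,b)}=\rho_n(c_{ab})\quad\text{and}\quad v_{st}=\prod_n\rho_n(c_{s_nt_n})\quad\text{for }s,t\in S_o\;.
\end{equation}
The $h_N$ define finitely supported central projections in the norm closure of $\cB$.
\end{lemma}
\begin{proof}
For a color preserving matrix $v$, the adjacency relation says that the first formula in \eqref{eq.power} defines representations $\rho_n$, and that
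$$\rho_n(c_{at_n})=\sum_{s:\,s_n=a}v_{st}\;,\qquad\rho_n(c_{s_nb})=\sum_{t:\,t_n=b}v_{st}\;.$$
For $n\neq n'$, we can prescribe $t_n$ and $t_{n'}$ freely. So $\rho_n$ and $\rho_{n'}$ commute, and the second formula in \eqref{eq.power} follows. Conversely, given commuting $\rho_n$, the matrix \eqref{eq.power} is a quantum automorphism if and only if $q_{o,N}:=\prod_{n>N}\rho_n(c_{oo})\to1$ for all $o\in L_0$, since for large $N$ these projections are the partial row and column sums.

Put $y=\prod_{o\in L_0}c_{oo}$ and $T_N=\prod_{o\in L_0}q_{o,N}$, in the same order. Then $\gamma:=\|y(1-h)\|<1$, since otherwise some representation of $C(1-h)$ would have a unit vector fixed by all $c_{oo}$. Decomposing $1-h_N$ according to the first $n>N$ for which $\rho_n(h)$ vanishes, we get $\|T_N-h_N\|=\|T_N(1-h_N)\|\leq\gamma$. So if all $q_{o,N}\to1$, the projection $\lim_Nh_N$ is at distance at most $\gamma$ from $1$, and equals $1$. The converse holds because $h_N\leq q_{o,N}$.

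Finally, $q_{o,N}$ is a finite sum of entries $v_{st}$, and $T_N^k\to h_N$ in norm. The central projection $h_N$ is finitely supported, because $h_Nv_{st}=0$ unless $s_n=t_n$ for all $n>N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.examples}]
1.\ Let $K$ be the Higman--Sims graph and $L_0=L$. As explained in \cite[Section 1]{RV22}, results of Kuperberg, Arano and Edge imply that $\widehat\bH$ is infinite and has property~(T). By \cite{KS10}, property~(T) means that the counit is isolated in the spectrum of $C$, which provides the projection $h$. A vector fixed by all $c_{oo}$ implements the counit, so Lemma \ref{lem.power} applies.

The Haar state $\tau$ of $\bH$ satisfies $\tau(h)=0$. Indeed, $\tau(h)|\eps(a)|^2\leq\tau(a^*a)$. Taking for $a$ a sum of $k$ distinct irreducible characters gives $\tau(h)k^2\leq k$ for all $k$.

Assume that $\QAut\Pi$ is locally compact, with reducing morphism $\pi_r$. View the $\rho_n$ as maps from $C$ to $M$. They preserve the comultiplication. Fix $n$, and let $\si$ be the representation of $M$ given by the GNS representation of $\tau$ in coordinate $n$ and by the counit elsewhere. Since $(\tau\ot\id)\Delta(h)=0$ and $\tau$ is faithful on $L^\infty(\bH)$, we have $(\si\ot\pi_r)\Delta(\rho_n(h))=0$. By (U2), $(\si\ot\pi_r)\circ\Delta$ is a multiple of $\pi_r$. So $\pi_r(\rho_n(h))=0$ for all $n$, contradicting $h_N\to1$.

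2.\ Let $F$ be the group generated by a $3\times4$ array of involutions, with the relations that on each of the seven lines (rows and columns), the generators commute and have product $1$. By \cite[Lemma 5.20]{PRSS22}, $F$ is finite and nonabelian. We encode it by a variant of the graph in \cite{RS21}. The graph $K$ has two vertices $(g,\pm1)$ for every generator $g$. For every line, it has a vertex for each assignment $a=(a_g)$ of signs with product $1$ to the generators on that line. We join $a$ to the vertices $(g,a_g)$, and we color the vertices by their generator or line.

The entries indexed by $(g,\pm1)$ are $(1\pm g)/2$ for a self-adjoint unitary $g$. As in the proof of Lemma \ref{lem.power}, the unitaries on a line commute, and $c_{ab}=\prod_g(1+a_gb_g\,g)/2$. The rows and columns of this block sum to $1$ precisely when $\prod_gg=1$. So $C=\C[F]$, and $h$ is the uniform probability measure on $F$.

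Let $L_0$ consist of the assignments with all signs $+1$ on the first and on the second row. The corresponding $c_{oo}$ are the uniform measures $m_1,m_2$ on subgroups $F_1,F_2$ of order at most $8$ that generate $F$. So $m_1\wedge m_2=h$. The abelianization of $F$ has order $2^6$, so that $|F|>64\geq|F_1F_2|$ and $m_1m_2\neq h$. The projections $m_1-h$ and $m_2-h$ are thus not orthogonal. It follows that no finite product of $m_1$'s and $m_2$'s equals $h$.

By Lemma \ref{lem.power}, the quantum automorphisms of $\Pi$ are the continuous unitary representations of the compact group $F^\N$. So $\QAut\Pi$ is the discrete dual of $F^\N$, and $\cF_0=L^1(F^\N)$. By \eqref{eq.power}, $\cB$ is spanned by measures $\mu\ot\nu\ot\nu\ot\cdots$, where $\mu$ is a measure on some $F^N$ and $\nu$ is a possibly empty product of $m_1$'s and $m_2$'s. As $\nu\neq h$, the law of large numbers shows that they are all singular with respect to the Haar measure. So $\cB\cap\cF_0=\{0\}$.

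Finally, assume that this quantum group equals $\QAut\Pi'$ for a connected locally finite graph $\Pi'$, with generators $u'_{ij}$. Its Haar trace is $\varphi=\sum_\si\dim(\si)\operatorname{Tr}\circ\,\si$, where $\si$ runs over the irreducible representations of $F^\N$. Fix a vertex $e$. By \cite[Section 2.4]{RV22}, $\varphi(u'_{ie})\leq\varphi(u'_{ee})<\infty$ for all $i$. Every $\si$ is nonzero on some $u'_{ie}$, so that $\dim\si\leq\varphi(u'_{ee})$. Since $F$ is nonabelian, these dimensions are unbounded, which is a contradiction.
\end{proof}

\medskip
\noindent\textbf{Correction to Proposition \ref{prop.topology}.} This proposition is to be read with $\om=\eps$. The first three paragraphs of its proof establish that case completely. The fourth paragraph, on general $\om$, is not a proof and should be disregarded. Only the case $\om=\eps$ is used, in Lemma \ref{lem.free}, so Theorems \ref{thm.main} to \ref{thm.examples} are unaffected.

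\end{document}
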